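\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\leqs}{\preceq_{\mathrm{sto}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of stochastic ordering in the football model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The football model of Aldous and Kolesnik realizes the mean scores of a
tournament by giving each team a random number of goals. Guo, Juillet and Tang
constructed two canonical versions of it, by entropy minimization and by
averaging shadow couplings. They proved that in both the goal distributions are
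stochastically ordered, so that the tournament is strongly stochastically
transitive. We give short, self-contained proofs for the same two
constructions. The entropic case follows from one exchange of mass between two
teams, which works for every strictly convex entropy and every feasible score.
The shadow case follows from an explicit formula for the mass left over by a set
of teams, and uses no theory of martingale transport.
\end{abstract}

\maketitle

\section{Introduction}\label{sc1}

In a random round-robin tournament, the score of a team is its expected number
of wins. Moon \cite{Moon63} determined which vectors of scores can occur. Aldous
and Kolesnik \cite{AK22} reproved his theorem by means of the football model,
and pointed out the lack of a canonical choice for its parameters. Guo, Juillet
and Tang \cite{GJT} supplied two such choices, in which a team with a higher
score has a stochastically larger number of goals. The aim of this note is to
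simplify the proof of their result.

\subsection{Scores and the football model}
Write $[n]=\{1,\ldots,n\}$, and $x(B)=\sum_{i\in B}x_i$ for $\x\in\R^n$ and
$B\subset[n]$. Moon's condition, the majorization $\x\preceq(0,\ldots,n-1)$,
reads
\begin{equation}\label{eq:maj}
x(B)\ge\binom{|B|}{2}\quad\text{for all }B\subset[n],
\quad\text{with equality for }B=[n].
\end{equation}
We fix such a vector $\x$ throughout. It is called \emph{irreducible} if the
inequality is strict for all nonempty $B\ne[n]$.

Let $\nu=\delta_0+\cdots+\delta_{n-1}$. Denote by $\Theta_n(\x)$ the set of
families $(\mu_1,\ldots,\mu_n)$ of probability measures such that
$\sum_i\mu_i=\nu$ and $\mu_i$ has mean $x_i$. We also view such a family as a
doubly stochastic matrix $M$ with entries $m_{ik}=\mu_i(k)$, where $i\in[n]$ and
$0\le k<n$. In a match between $i$ and $j$, the teams score independent numbers
of goals $X\sim\mu_i$ and $Y\sim\mu_j$, and a fair coin settles a draw. So $i$
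wins with probability
\begin{equation}\label{eq:p}
p_{ij}=\P(X>Y)+\tfrac12\P(X=Y).
\end{equation}
In particular $p_{ij}+p_{ji}=1$ and $p_{ii}=1/2$. \emph{Strong stochastic
transitivity} (SST) is the property
\[
p_{ij}\ge\tfrac12\ \text{ and }\ p_{jl}\ge\tfrac12
\quad\Longrightarrow\quad p_{il}\ge\max(p_{ij},p_{jl}).
\]
Let $F_i$ be the distribution function of $\mu_i$. We write $\mu_i\leqs\mu_j$ if
$F_i\ge F_j$, or equivalently if $\int f\,d\mu_i\le\int f\,d\mu_j$ for all
nondecreasing $f$. An element of $\Theta_n(\x)$ is \emph{ordered} if
$x_i\le x_j$ implies $\mu_i\leqs\mu_j$.

\subsection{The two constructions}
The first construction minimizes $H(M)=\sum_{i,k}m_{ik}\log m_{ik}$, and the
minimizer is computed by a variant of Sinkhorn's algorithm. In the second, the
teams arrive in a uniformly random order, and each takes from what is left of
$\nu$ the least dispersed unit mass with the correct mean, called its shadow.
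The two algorithms are spelled out in Subsection~\ref{sc32} and
Section~\ref{sc4}. The following statement gathers Theorems 3.5, 3.6 and 4.2 of
\cite{GJT}, in the numbering of the arXiv version.

\begin{theorem}\label{thm:main}
Let $\x\preceq(0,\ldots,n-1)$.
\begin{enumerate}
\item The entropy $H$ has a unique minimizer $M^*$ on $\Theta_n(\x)$, and $M^*$
is ordered.
\item Sinkhorn's algorithm converges to $M^*$.
\item The shadow construction is well defined, and gives an ordered element of
$\Theta_n(\x)$.
\end{enumerate}
For both constructions, the tournament \eqref{eq:p} has score $\x$ and satisfies
the SST.
\end{theorem}

\subsection{Earlier proofs and guideline}
The existence of some ordered element follows from a theorem of M\"uller and
R\"uschendorf \cite{MR01}. The point of Theorem~\ref{thm:main} is that these two
particular elements are ordered.

For (1), the proof in \cite{GJT} assumes that $\x$ is irreducible, finds a
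positive matrix in $\Theta_n(\x)$, deduces that $M^*$ is positive, and then
studies the exponential family given by the Lagrange multipliers. Reducible
scores require a further block decomposition. We replace all these steps by one
observation: if two rows cross twice, they can be moved closer to each other
inside $\Theta_n(\x)$. The three-point perturbation that does this appears in
\cite[proof of Proposition 3.2]{GJT}, where it serves to enlarge supports.
Exchanges of mass between conditional laws are a familiar tool in martingale
transport; see \cite{BBHK20,BJ16,NW24}.

For (2), \cite{GJT} combines the positive matrix with a theorem of Bauschke and
Lewis \cite{BL00}. We use instead the argument of Csisz\'ar \cite{Cs75}, which
needs no positivity and hence no irreducibility. This argument is not new, and
we write it out for completeness.

For (3), \cite{GJT} relies on the existence and associativity of shadows
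\cite{BJ16}, and on their monotonicity for the stochastic order \cite{Ju16}.
Beiglb\"ock, Hobson and Norgilas \cite{BHN22} simplified the first two of these
results through a convex hull formula for potentials. Our formula \eqref{eq:QA}
may be seen as a Legendre dual of theirs, for sums of unit atoms. In this form
it is a finite maximum, and all three properties come from splitting the maximum
in two. The final pairing of permutations is the one in \cite{GJT}.

\medskip
{\bf Organization of the paper}:
Section~\ref{sc2} shows that ordered elements give the SST. Parts (1) and (2) of
Theorem~\ref{thm:main} are proved in Section~\ref{sc3}, and part (3) in
Section~\ref{sc4}. Section~\ref{sc3} uses that $\Theta_n(\x)$ is nonempty. This
classical fact follows from Section~\ref{sc4}, which is independent of the other
sections.

\section{From stochastic ordering to the SST}\label{sc2}

The last sentence of Theorem~\ref{thm:main} is a consequence of the next
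proposition, whose two assertions come from \cite{AK22} and
\cite[Section 2]{GJT} respectively.

\begin{proposition}
For every element of $\Theta_n(\x)$ we have $\sum_{l\ne i}p_{il}=x_i$. If the
element is ordered, then the SST holds.
\end{proposition}

\begin{proof}
We have $p_{il}=\int g_l\,d\mu_i$, where $g_l(k)=F_l(k)-\frac12\mu_l(k)$. Since
$\sum_lg_l(k)=k+\frac12$, the first assertion follows. Summation by parts gives
\[
p_{jl}-p_{il}=\frac12\sum_{k=0}^{n-2}
\big(\mu_l(k)+\mu_l(k+1)\big)\big(F_i(k)-F_j(k)\big).
\]
For an ordered element, $x_i\le x_j$ therefore implies $p_{il}\le p_{jl}$ for
all $l$. If $x_i<x_j$, the first $k$ with $F_i(k)>F_j(k)$ has $\mu_i(k)>0$, and
the choice $l=i$ gives $p_{ji}>1/2$. Hence $p_{ij}\ge1/2$ and $p_{jl}\ge1/2$
force $x_i\ge x_j\ge x_l$. Then $p_{il}\ge p_{jl}$ and
$p_{il}=1-p_{li}\ge1-p_{ji}=p_{ij}$.
\end{proof}

\section{The entropic construction}\label{sc3}

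\subsection{Ordering of the minimizer}
Part (1) of Theorem~\ref{thm:main} is the case $h(u)=u\log u$ of the following
result.

\begin{theorem}\label{thm:entropy}
Let $h:[0,1]\to\R$ be continuous and strictly convex. Then
$M\mapsto\sum_{i,k}h(m_{ik})$ has a unique minimizer on $\Theta_n(\x)$, and this
minimizer is ordered.
\end{theorem}

\begin{proof}
The set $\Theta_n(\x)$ is nonempty, compact and convex, so there is a unique
minimizer $(\mu_1,\ldots,\mu_n)$. Let $x_i\le x_j$ and $d=\mu_j-\mu_i$.

Suppose that $d(a),d(b),d(c)$ are nonzero with alternating signs for some
$a<b<c$. The signed measure
\[
e=\pm\big[(c-b)\delta_a-(c-a)\delta_b+(b-a)\delta_c\big]
\]
has zero mass and zero first moment. Choose $\pm$ so that $e$ has the sign of
$d$ at $a,b,c$, and replace $(\mu_i,\mu_j)$ by
$(\mu_i+\varepsilon e,\,\mu_j-\varepsilon e)$ with $\varepsilon>0$ small. In
each of the columns $a,b,c$, the two new entries have the same sum as the old
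ones and lie strictly between them. So the new matrix belongs to $\Theta_n(\x)$,
and has a smaller cost by strict convexity. This is a contradiction.

Thus $d$ changes sign at most once. Since $d$ has zero mass, its partial sums
$F_j(k)-F_i(k)$ are all nonnegative or all nonpositive. They add up to
$x_i-x_j\le0$, so $F_j\le F_i$.
\end{proof}

The last paragraph is the usual single crossing criterion; see \cite{KN63}.

\subsection{Convergence of Sinkhorn's algorithm}\label{sc32}
Let $C_1,C_2,C_3$ be the sets of nonnegative matrices satisfying respectively
\[
\sum_km_{ik}=1\ \text{ for all }i,\qquad
\sum_im_{ik}=1\ \text{ for all }k,\qquad
\sum_kk\,m_{ik}=x_i\ \text{ for all }i.
\]
Their intersection is $\Theta_n(\x)$. Put $C_{t+3}=C_t$, and
\[
D(L,M)=\sum_{i,k}\Big(l_{ik}\log\frac{l_{ik}}{m_{ik}}-l_{ik}+m_{ik}\Big),
\]
where a term equals $m_{ik}$ if $l_{ik}=0$, and $+\infty$ if $l_{ik}>0=m_{ik}$.
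The inequality $\log u\ge2(1-u^{-1/2})$ gives
\begin{equation}\label{eq:hell}
D(L,M)\ge\sum_{i,k}\big(\sqrt{l_{ik}}-\sqrt{m_{ik}}\big)^2.
\end{equation}

The algorithm starts from the matrix $M^0$ of ones. It obtains $M^t\in C_t$ by
multiplying the entries $m_{ik}$ of $M^{t-1}$ by the factors
\[
w_{ik}=\frac1{\sum_{k'}m_{ik'}},\qquad
w_{ik}=\frac1{\sum_{i'}m_{i'k}},\qquad
w_{ik}=r_i^k,
\]
for $t\equiv1,2,3\pmod 3$ respectively. Here $r_i$ is the positive root of
$\sum_kk\,m_{ik}r^k=x_i$ if $x_i>0$, and $r_i=0$ if $x_i=0$, with $0^0=1$. Zeros
are created only in the third step, at positions where every element of $C_3$
vanishes. By induction $M^{t-1}$ is positive wherever $M^*$ is, so the
denominators are nonzero and the roots exist.

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
We claim that
\begin{equation}\label{eq:pyth}
D(L,M^{t-1})=D(L,M^t)+D(M^t,M^{t-1})\qquad\text{for }L\in C_t.
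\end{equation}
Both sides are infinite unless $L$ vanishes wherever $M^{t-1}$ does. In that
case, with $0\log0=0$,
\[
D(L,M^{t-1})-D(L,M^t)=\sum_{i,k}l_{ik}\log w_{ik}
+\sum_{i,k}\big(m^{t-1}_{ik}-m^t_{ik}\big).
\]
The right side depends on $L$ only through the sums prescribed by $C_t$, so we
may evaluate it at $L=M^t$. This proves \eqref{eq:pyth}. In particular $M^t$ is
the unique minimizer of $D(\cdot,M^{t-1})$ on $C_t$, which is its definition in
\cite{GJT}.

Iterating \eqref{eq:pyth}, we get for every $L\in\Theta_n(\x)$
\begin{equation}\label{eq:tele}
H(L)-n+n^2=D(L,M^0)=D(L,M^t)+\sum_{u=1}^tD(M^u,M^{u-1}).
\end{equation}
By \eqref{eq:hell} and \eqref{eq:tele}, the sequence $(M^t)$ is bounded and
$M^t-M^{t-1}\to0$. So any subsequential limit $N$ lies in
$C_1\cap C_2\cap C_3$. Comparing \eqref{eq:tele} for $L=M^*$ and $L=N$ yields
\[
D(M^*,M^t)=D(N,M^t)+H(M^*)-H(N)\le D(N,M^t).
\]
The right side tends to $0$ along the subsequence, so $N=M^*$ by
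\eqref{eq:hell}.
\end{proof}

\begin{remark}
Although we did not need it, the positivity of $M^*$ for irreducible $\x$
\cite[Propositions 3.2 and 3.3]{GJT} is easily recovered. For small
$\varepsilon>0$, the numbers
$x_i'=(x_i-\varepsilon\frac{n-1}2)/(1-\varepsilon)$ still satisfy
\eqref{eq:maj}. If $M'\in\Theta_n(\x')$, then
$\big((1-\varepsilon)m'_{ik}+\varepsilon/n\big)_{i,k}$ is a positive element of
$\Theta_n(\x)$. As $u\log u$ has slope $-\infty$ at $0$, a matrix with a zero
entry is improved by moving slightly towards this element.
\end{remark}

\section{The shadow construction}\label{sc4}

Let $\rho$ be a finite measure on $\{0,\ldots,n-1\}$, and consider the
probability measures $\eta\le\rho$ with mean $z$. If one of them minimizes
$\int\varphi\,d\eta$ for all convex $\varphi:\R\to\R$ simultaneously, it is
unique. It is called the \emph{shadow} of $\delta_z$ in $\rho$ \cite{BJ16}, and
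denoted by $S^\rho(\delta_z)$. For each permutation $\sigma$ of $[n]$, define
successively
\begin{equation}\label{eq:algo}
\mu^\sigma_{\sigma(r)}=S^{\rho_r}(\delta_{x_{\sigma(r)}}),
\quad\text{where }\rho_r=\nu-\sum_{u<r}\mu^\sigma_{\sigma(u)},
\quad r=1,\ldots,n.
\end{equation}
The output of the construction is\footnote{In \cite{GJT} all masses are divided
by $n$, and the output is recorded as the coupling
$\pi^*=\frac1n\sum_i\delta_{x_i}\otimes\mu_i$.}
\[
\mu_i=\frac1{n!}\sum_\sigma\mu_i^\sigma,\qquad i\in[n].
\]

We now write down the measure that is left after a set $A\subset[n]$ of teams
has been served. Let $Q(t)=\int_0^t\lfloor u\rfloor\,du$ for $0\le t\le n$, so
that $Q(k)=\binom k2$ at integers, and put
\begin{equation}\label{eq:QA}
Q_A(t)=\max_{B\subset A}\big\{Q(t+|B|)-x(B)\big\},\qquad 0\le t\le n-|A|.
\end{equation}
This function is convex and piecewise linear, with slopes in
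$\{0,\ldots,n-1\}$. Let $q_A$ be its right derivative, and let $\nu_A$ be the
image under $q_A$ of Lebesgue measure on $[0,n-|A|)$. Thus $\nu_\emptyset=\nu$
and $\nu_{[n]}=0$. We abbreviate $A\cup\{i\}$ to $A+i$.

\begin{lemma}\label{lem:cut}
Let $A\subset[n]$ and $i,j\notin A$.
\begin{enumerate}
\item[(a)] $\nu_A-\nu_{A+i}=S^{\nu_A}(\delta_{x_i})$.
\item[(b)] If $x_i\le x_j$, then $\int f\,d\nu_{A+i}\ge\int f\,d\nu_{A+j}$ for
every nondecreasing $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=n-|A|$. Splitting the maximum according to whether $i\in B$ gives
\begin{equation}\label{eq:rec}
Q_{A+i}(t)=\max\{Q_A(t),\ Q_A(t+1)-x_i\},\qquad0\le t\le m-1.
\end{equation}
By \eqref{eq:maj} we have $Q(|B|)\le x(B)$ and $Q(m+|B|)\le x(A^c)+x(B)$ for
$B\subset A$, with equality for $B=\emptyset$ and $B=A$ respectively. Hence
\[
Q_A(0)=0\quad\text{and}\quad Q_A(m)=x(A^c),
\]
and likewise $Q_{A+i}(0)=0$ and $Q_{A+i}(m-1)=x(A^c)-x_i$. So the maximum in
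\eqref{eq:rec} is attained by the first term at $t=0$, and by the second at
$t=m-1$. The continuous nondecreasing function
\[
g(t)=Q_A(t+1)-Q_A(t)=\int_t^{t+1}q_A(u)\,du
\]
therefore satisfies $g(0)\le x_i\le g(m-1)$. Let $s_i$ be the first point where
$g=x_i$. The two terms of \eqref{eq:rec} cross at $s_i$, whence
\begin{equation}\label{eq:cut}
q_{A+i}(t)=\begin{cases}
q_A(t)&\text{for }0\le t<s_i,\\
q_A(t+1)&\text{for }s_i\le t<m-1.
\end{cases}
\end{equation}
If $x_i\le x_j$, then $s_i\le s_j$, so $q_{A+i}\ge q_{A+j}$. This proves (b).

By \eqref{eq:cut}, $\theta=\nu_A-\nu_{A+i}$ is the image under $q_A$ of Lebesgue
measure on $[s_i,s_i+1)$. It is a probability measure with mean $g(s_i)=x_i$.
That such a window of quantiles is the shadow is known
\cite[Example 4.7]{BJ16}, and here is the verification. Let $a\le b$ be the
extreme points of the support of $\theta$. Then $\theta=\nu_A$ on $(a,b)$ and
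$\theta=0$ outside $[a,b]$. Let $\eta\le\nu_A$ be a probability measure with
mean $x_i$, and let $\varphi$ be convex. Subtracting an affine function does not
change $\int\varphi\,d(\eta-\theta)$, so we may assume that
$\varphi(a)=\varphi(b)=0$, that $\varphi\le0$ on $[a,b]$, and that $\varphi\ge0$
elsewhere. Then $\varphi(k)(\eta(k)-\theta(k))\ge0$ for every $k$, which proves
(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
By Lemma~\ref{lem:cut} (a) and induction, all the shadows in \eqref{eq:algo}
exist, and $\mu_i^\sigma=\nu_A-\nu_{A+i}$, where $A$ is the set of teams
preceding $i$ in $\sigma$. These measures have means $x_i$, and their sum
telescopes to $\nu$. So $(\mu_i^\sigma)_i$ belongs to $\Theta_n(\x)$, and so
does the average $(\mu_i)_i$.

Let $i\ne j$ and $x_i\le x_j$. Pair each $\sigma$ in which $i$ precedes $j$ with
the order $\sigma'$ obtained by swapping these two teams. Let $A$ be the set of
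teams preceding $i$ in $\sigma$, and $B$ the set of teams other than $i$
preceding $j$ in $\sigma$. The terms $\nu_A$ and $\nu_{B+i+j}$ cancel, leaving
\[
(\mu_j^\sigma+\mu_j^{\sigma'})-(\mu_i^\sigma+\mu_i^{\sigma'})
=(\nu_{A+i}-\nu_{A+j})+(\nu_{B+i}-\nu_{B+j}).
\]
By Lemma~\ref{lem:cut} (b), every nondecreasing function has a nonnegative
integral against the right side. Summing over the pairs gives
$\mu_i\leqs\mu_j$.
\end{proof}

\begin{example}
Take $\x=(0.5,\,0.7,\,1.8)$ and $A=\{2,3\}$. Then
$Q_A(t)=\max\{0,\ t-0.7,\ 2t-1.5\}$ on $[0,1]$, with corners at $0.7$ and $0.8$.
So $\nu_A=0.7\,\delta_0+0.1\,\delta_1+0.2\,\delta_2$ is what team $1$ receives
when it comes last, in agreement with \cite[Figure 1]{GJT}.
\end{example}

\begin{remark}
The family $(\mu_i)_i$ is the Shapley value \cite{Sh53} of the measure-valued
game $A\mapsto\nu-\nu_A$. The pairing above is the standard reason why this
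value favors a player who contributes more to every coalition.
\end{remark}

\begin{remark}
This section applies unchanged to $\x\preceq\mathbf y$ with
$y_1\le\cdots\le y_n$ arbitrary, on taking $\nu=\sum_k\delta_{y_k}$ and
$Q(t)=\int_0^ty_{\lfloor u\rfloor+1}\,du$. It thus also proves
\cite[Proposition 2.2]{GJT}, the discrete case of the theorem of M\"uller and
R\"uschendorf.
\end{remark}

\end{document}
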